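\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[british]{babel}
\usepackage{tikz-cd}
\usepackage{hyperref}

\DeclareMathOperator{\colim}{colim}
\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\K}{\cat{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Set}{\cat{Set}}
\newcommand{\Cat}{\cat{Cat}}
\newcommand{\Sub}{\cat{Sub}}
\newcommand{\PSh}{\mathsf{PSh}}
\newcommand{\Par}{\mathsf{Par}}
\newcommand{\Fam}{\mathsf{Fam}}
\newcommand{\yon}{\mathbf{y}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
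\newtheorem{Exs}[Thm]{Examples}
\newtheorem{Rk}[Thm]{Remark}

\begin{document}
\title{Classifiers and exponentials in free cocompletions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{free cocompletion, small presheaves, topos, partial maps}

\begin{abstract}
The free cocompletion of a small category is a topos, but that of a large category need not even be cartesian closed. In this paper, we use partial maps and their classifiers to determine how much of the topos structure survives. We prove that the free cocompletion of a locally small category is a topos only if the category is essentially small, and we characterise the complete categories whose free cocompletion is locally cartesian closed. We also give negative answers to two questions of Ad\'amek and Rosick\'y, one on weak exponentials and one on families of abelian groups.
\end{abstract}
\maketitle

\section{Introduction}
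Presheaves on large categories occur throughout mathematics, for instance as functors on commutative rings, on topological spaces or on sets. To keep their size under control, one restricts to the small presheaves, which form the free cocompletion $\P(\K)$ of a locally small category $\K$. Limits in $\P(\K)$ were studied by Freyd \cite{Freyd}, and later by Day and Lack \cite{DL}. Rosick\'y \cite{Ros} gave a criterion for $\P(\K)$ to be cartesian closed, and showed that it is the exact completion of the free coproduct completion $\Fam(\K)$ whenever $\K$ has finite limits. For exact completions in general, local cartesian closure was characterised by Carboni and Rosolini \cite{CR}, and the property of being a topos by Menni \cite{Menni03}, who went on to study exact completions of cocomplete toposes \cite{Menni07}.

The most thorough account of which of these properties $\P(\K)$ actually has is due to Ad\'amek and Rosick\'y \cite{AR}. They prove that if $\K$ has copowers and finite intersections, then $\P(\K)$ is a topos only when $\K$ is essentially small. This leaves open whether the free cocompletion of a large category can ever be a topos. They ask whether $\P(\K)$ has exponentials as soon as $\K$ has a weak form of them \cite[Remark~3.13]{AR}, and whether $\Fam(\cat{Ab})$ is locally cartesian closed \cite[Open problem~2.17]{AR}. They also state that, for complete $\K$, cartesian closure of $\P(\K)$ implies local cartesian closure. We shall answer the three questions, and show that the last statement needs a further hypothesis.

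Our treatment of local cartesian closure draws on the work of Garner and Lin \cite{GL} on the cocompletion of restriction categories. They examine a cocompletion through its partial maps. The classifier for their subobjects of presheaves is read off from the representables by the Yoneda lemma. It yields partial map classifiers, and these force colimits to remain colimits among partial maps. Over a large category the same presheaves can still be written down, but they may fail to be small. We shall see that this failure is exactly what separates cartesian closure of $\P(\K)$ from local cartesian closure, and that for the classifier of all monics it can never be avoided.

We begin in section~\ref{sec2} with the facts we need about small presheaves and partial maps. In section~\ref{sec3}, we prove that $\P(\K)$ is a topos if and only if $\K$ is essentially small, with no hypothesis on $\K$ beyond local smallness. The proof gives more: a locally small cocomplete topos is a Grothendieck topos precisely when its objects have weakly initial sets of covers.

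In section~\ref{sec4}, we show that for complete $\K$, the category $\P(\K)$ is locally cartesian closed if and only if it is cartesian closed and certain presheaves of partial maps are small. The second condition holds for locally presentable categories which are cocomplete in the sense of Garner and Lin with respect to their regular monics. It fails for $\Cat$.

In section~\ref{sec5}, we construct a locally finitely presentable category which has weak exponentials, but whose free cocompletion is not cartesian closed. Lastly, in section~\ref{sec6}, we determine the locally presentable $\K$ for which $\Fam(\K)$ is locally cartesian closed, and find that $\cat{Ab}$ is not one of them.

\section{Small presheaf preliminaries}\label{sec2}
We assume the axiom of choice, and \emph{small} refers to a fixed universe. The letter $\K$ always denotes a locally small category. We write $\PSh(\K)$ for the category of all functors $\K^{\op}\to\Set$, and $\yon$ for the Yoneda embedding. Numbered references to \cite{AR} and \cite{GL} are to their arXiv versions.

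\subsection{Small presheaves}
\begin{Defn}
A presheaf $P$ on $\K$ is \emph{small} if it is a small colimit of representables. It is \emph{petty} \cite{Freyd} if there is a small family of elements $x_i\in PY_i$ such that every element of $P$ is of the form $x_i\cdot h$ for some $i$ and some $h\colon Y\to Y_i$. The small presheaves form the full subcategory $\P(\K)$ of $\PSh(\K)$.
\end{Defn}

Thus the petty presheaves are the quotients of small coproducts of representables, and every small presheaf is petty. The following facts are standard; see \cite{DL} and \cite[Remark~3.7, Corollary~3.8]{AR}.

\begin{Prop}\label{basic}
\begin{enumerate}[label=(\arabic*)]
\item $\P(\K)$ is locally small, and is closed in $\PSh(\K)$ under small colimits.
\item Any limit which exists in $\P(\K)$ is computed pointwise.
\item If $\K$ is complete, then $\P(\K)$ is closed in $\PSh(\K)$ under small limits.
\end{enumerate}
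\end{Prop}

For $A\in\K$, the equivalence $\PSh(\K/A)\simeq\PSh(\K)/\yon A$ matches representables with representables, and so restricts to an equivalence $\P(\K/A)\simeq\P(\K)/\yon A$. To pass from representable bases to arbitrary ones, we use the argument of \cite[Lemma~38]{GL}.

\begin{Lemma}\label{fibres}
Let $R\to P$ be a map of presheaves with $P$ small. If $\yon A\times_P R$ is small for every map $\yon A\to P$, then $R$ is small.
\end{Lemma}
\begin{proof}
Write $P=\colim_i\yon A_i$ as a small colimit. Colimits of presheaves are stable under pullback, and so $R=\colim_i(\yon A_i\times_P R)$.
\end{proof}

The next criterion is due to Rosick\'y \cite{Ros}. We include its short proof.

\begin{Lemma}\label{cc}
Let $\K$ be complete. Then $\P(\K)$ is cartesian closed if and only if the presheaf $\K(A\times-,X)$ is small for all $A,X\in\K$. In this case $Q^{\yon A}=Q(A\times-)$ for every small $Q$.
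\end{Lemma}
\begin{proof}
By the Yoneda lemma, an exponential $Q^{\yon A}$ in $\P(\K)$ must be $Q(A\times-)$. Taking $Q=\yon X$ gives necessity. Conversely, if $Q=\colim_j\yon X_j$, then $Q(A\times-)=\colim_j\K(A\times-,X_j)$ is small. If also $P=\colim_i\yon A_i$, then the presheaf exponential $Q^P=\lim_i Q(A_i\times-)$ is small by Proposition~\ref{basic}.
\end{proof}

\subsection{\texorpdfstring{$\M$}{M}-categories and partial maps}
Following Cockett and Lack \cite{CL}, an \emph{$\M$-category} is a category $\K$ with a class $\M$ of monics which contains the isomorphisms, is closed under composition, and whose members have pullbacks along all maps, again lying in $\M$. A \emph{partial map} from $Y$ to $X$ consists of an $\M$-subobject $N$ of $Y$ and a map $N\to X$. Partial maps compose by pullback and form a category $\Par(\K)$. Garner and Lin call the $\M$-category \emph{cocomplete} if $\K$ has small colimits and the inclusion $\K\to\Par(\K)$ preserves them \cite[Definition~6]{GL}.

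Suppose each object has only a small set of $\M$-subobjects. Then we have presheaves
$$ \Sigma=\Sub_{\M}(-)\qquad\text{and}\qquad \widetilde X=\Par(\K)(-,X) $$
on $\K$, and taking domains of definition gives a map $\widetilde X\to\Sigma$. When $\K$ is small, $\Sigma$ classifies those monics of presheaves whose pullbacks to representables come from $\M$ \cite[Examples~10]{GL}, and $\widetilde X$ is the corresponding partial map classifier of $\yon X$.

\section{Subobject classifiers}\label{sec3}
The presheaf $\Sigma$ can certainly be small when $\K$ is large. For example, if $\K=\Set$ and $\M$ is the class of injections, then $\Sigma=\yon 2$. However, $\Sigma$ only classifies the monics coming from $\M$. In this section, we show that a classifier for \emph{all} monics in $\P(\K)$ forces $\K$ to be essentially small. The reason is that a subobject can be tested on a cover of the image of its classifying map, and there is only a small set of possible images.

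\subsection{Weakly initial sets of covers}
By a \emph{cover} in a regular category, we mean a regular epimorphism.

\begin{Defn}
A small set $W$ of covers of an object $S$ is \emph{weakly initial} if for every cover $e\colon X\to S$, some member of $W$ factors through $e$.
\end{Defn}

For instance, a cover with projective domain forms a weakly initial set on its own. The existence of such sets is an external form of the choice principle WISC; see \cite{BM,Roberts}.

\begin{Lemma}\label{generator}
Let $\E$ be a locally small regular category with a subobject classifier $\tau\colon 1\to\Omega$. Suppose given a weakly initial set of covers $W_S$ for each subobject $S$ of $\Omega$, and let $\G$ be the collection of domains of all these covers. Then $\G$ is a small set. Moreover, a monic $n\colon N\to X$ is invertible as soon as every map $G\to X$ with $G\in\G$ factors through $n$.
\end{Lemma}
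\begin{proof}
The subobjects of $\Omega$ are in bijection with the small set $\E(\Omega,\Omega)$, so $\G$ is small. Let $\chi\colon X\to\Omega$ classify $n$, and factor it as a cover $e\colon X\to S$ followed by a monic $i\colon S\to\Omega$. There are $w\colon G\to S$ in $W_S$ and $k\colon G\to X$ with $w=ek$:
\begin{center}\begin{tikzcd}
& G \arrow[swap]{dl}{k} \arrow[two heads]{d}{w} & \\
X \arrow[two heads,swap]{r}{e} & S \arrow[tail,swap]{r}{i} & \Omega
\end{tikzcd}\end{center}
By assumption $k$ factors through $n$, and so $iw=\chi k=\tau\circ{!_G}=\tau\circ{!_S}\circ w$. Since $w$ is epic, $i=\tau\circ{!_S}$. Hence $\chi=\tau\circ{!_X}$, which says that $n$ is invertible.
\end{proof}

Before applying this to small presheaves, we note what it says about toposes in general.

\begin{Thm}\label{wisc}
For a locally small cocomplete elementary topos $\E$, the following are equivalent:
\begin{enumerate}[label=(\arabic*)]
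\item $\E$ is a Grothendieck topos;
\item every object of $\E$ has a weakly initial set of covers;
\item every subobject of $\Omega$ has a weakly initial set of covers.
\end{enumerate}
In particular, if $\E$ has enough projectives, then it is a Grothendieck topos.
\end{Thm}
\begin{proof}
The implication $(1)\Rightarrow(2)$ is well known. Fix a small generating set, and for each jointly epic set $U$ of maps from generators to $S$, form the cover $\sum_{u\in U}\operatorname{dom}u\to S$. These covers form a small set. Given a cover $e\colon X\to S$, the maps from generators to $S$ which factor through $e$ are jointly epic, and the corresponding cover factors through $e$.

Clearly $(2)\Rightarrow(3)$. If (3) holds, then applying Lemma~\ref{generator} to equalisers shows that $\E$ has a small separating set. So (1) follows from Giraud's theorem \cite[C2.2.8]{Elephant}.
\end{proof}

\begin{Rk}
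The conditions are not automatic. A familiar example is the topos of small sets with an action of the free group on a large set. It is locally small and cocomplete, but has transitive objects of every small infinite cardinality, and so has no small generating set.
\end{Rk}

\subsection{The free cocompletion of a large category}
\begin{Thm}[Free cocompletions which are toposes]\label{topos}
For any locally small category $\K$, the following are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $\K$ is essentially small;
\item $\P(\K)$ is an elementary topos;
\item $\P(\K)$ has finite limits and a subobject classifier.
\end{enumerate}
\end{Thm}
\begin{proof}
If $\K$ is essentially small, then $\P(\K)=\PSh(\K)$ is a topos. So only $(3)\Rightarrow(1)$ needs proof.

By Proposition~\ref{basic}, finite limits and small colimits in $\P(\K)$ are pointwise. The pointwise image of a map is the coequaliser of its kernel pair, and so is small. Hence $\P(\K)$ is regular, and its covers are the pointwise surjections. Small coproducts of representables are therefore projective, and every object is covered by one.

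Apply Lemma~\ref{generator}, taking each $W_S$ to consist of one such cover. Let $\mathcal A$ be the small set of objects of $\K$ which represent the summands of the members of $\G$. Given $X\in\K$, let $N\subseteq\yon X$ be the image of the canonical map
$$ \sum_{A\in\mathcal A}\ \sum_{f\colon A\to X}\yon A\longrightarrow\yon X. $$
This is a small presheaf, and every map from a member of $\G$ to $\yon X$ factors through it. Therefore $N=\yon X$. In particular $1_X\in NX$, so that $X$ is a retract of some $A\in\mathcal A$.

A retract of $A$ is determined up to isomorphism by the idempotent on $A$ which it splits. As $\K$ is locally small and $\mathcal A$ is small, $\K$ has only a small set of isomorphism classes of objects.
\end{proof}

\section{Partial maps and local cartesian closure}\label{sec4}
We have seen that for large $\K$, the category $\P(\K)$ is never a topos. It may still be locally cartesian closed, and in this section we find out when. In a topos or quasitopos, exponentials in slices are classically built from ordinary exponentials and partial map classifiers; see \cite[A2.4, A2.6]{Elephant}. We cannot ask for $\widetilde X$ itself to be small, but we can ask this of its fibres over $\Sigma$.

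\subsection{Presheaves of partial maps}
\begin{Defn}
Let $\K$ have pullbacks, let $m\colon B\to A$ be monic, and let $X\in\K$. The presheaf $X_m$ of \emph{partial maps of type $m$} is given by
$$ X_m(Y)=\{(a,g)\mid a\colon Y\to A,\ g\colon a^{-1}B\to X\}, $$
where $a^{-1}B$ is the pullback of $m$ along $a$. Maps of $\K$ act by pullback and composition.
\end{Defn}

If $m$ belongs to a class $\M$ as in section~\ref{sec2}, then there is a pullback square
\begin{equation}\label{square}\begin{tikzcd}
X_m \arrow{r} \arrow{d} & \widetilde X \arrow{d} \\
\yon A \arrow[swap]{r}{m} & \Sigma
\end{tikzcd}\end{equation}
in which the bottom map corresponds to $m\in\Sigma A$.

\begin{Thm}[Locally cartesian closed free cocompletions]\label{lcc}
For a complete category $\K$, the following are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $\P(\K)$ is locally cartesian closed;
\item $\P(\K)$ is cartesian closed, and $X_m$ is small for every object $X$ and every monic $m$ of $\K$;
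\item $\P(\K)$ is cartesian closed, and $X_\Delta$ is small for every object $X$ and every diagonal $\Delta\colon A\to A\times A$ of $\K$.
\end{enumerate}
\end{Thm}
\begin{proof}
$(1)\Rightarrow(2)$ As $\P(\K)$ has a terminal object, it is cartesian closed. Let $R\to\yon A$ be the dependent product along $\yon m$ of the projection $\yon B\times\yon X\to\yon B$. By the Yoneda lemma and adjointness, the elements of $RY$ lying over $a\colon Y\to A$ correspond naturally to the maps $a^{-1}B\to X$. So $X_m\cong R$ is small.

$(2)\Rightarrow(3)$ Diagonals are monic.

$(3)\Rightarrow(1)$ We first treat slices over representables. Fix $f\colon B\to A$ in $\K$, and for each object $X$, consider the presheaf
$$ H(X)(Y)=\{(a,g)\mid a\colon Y\to A,\ g\colon B\times_AY\to X\}. $$
The object $B\times_AY$ is the pullback of the diagonal $\Delta$ of $A$ along $f\times a\colon B\times Y\to A\times A$. Hence $g$ is just a partial map of type $\Delta$ out of $B\times Y$, and we have a pullback
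\begin{center}\begin{tikzcd}[column sep=large]
H(X) \arrow{r} \arrow{d} & X_\Delta(B\times-) \arrow{d} \\
\yon A \arrow[swap]{r}{a\,\mapsto\, f\times a} & \K(B\times-,A\times A)
\end{tikzcd}\end{center}
The presheaves on the right are exponentials of small presheaves, and so are small by Lemma~\ref{cc}. Therefore $H(X)$ is small.

Now let $x\colon X\to A$ be an object of $\K/A$. Composition with $x$ gives a map $H(X)\to H(A)$. There is also a map $\yon A\to H(A)$, sending $a$ to $(a,a\pi)$, where $\pi\colon B\times_AY\to Y$ is the projection. The pullback of these two maps is small, and it consists of the pairs $(a,g)$ with $xg=a\pi$. Under the equivalence $\PSh(\K)/\yon A\simeq\PSh(\K/A)$, it corresponds to the presheaf $(\K/A)(f\times-,x)$. Applying Lemma~\ref{cc} to the complete category $\K/A$, we find that $\P(\K)/\yon A$ is cartesian closed.

Finally, let $R\to P$ and $S\to P$ be arbitrary maps of small presheaves. Their exponential $E\to P$ in $\PSh(\K)/P$ has, as elements over $p\colon\yon Y\to P$, the maps $\yon Y\times_PR\to S$ over $P$. These form a small set, since $\yon Y\times_PR$ is small. For any $q\colon\yon A\to P$, the same description shows that $q^*E$ is the exponential $(q^*S)^{q^*R}$ in $\P(\K)/\yon A$, which we have just shown to exist. Hence $q^*E$ is small, and so is $E$ by Lemma~\ref{fibres}. Thus $\P(\K)/P$ is cartesian closed.
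\end{proof}

The extra condition is automatic when colimits survive the passage to partial maps.

\begin{Cor}\label{hereditary}
Let $(\K,\M)$ be a cocomplete $\M$-category such that $\K$ is locally presentable and $\M$ contains the diagonals. Then $\P(\K)$ is locally cartesian closed if and only if it is cartesian closed.
\end{Cor}
\begin{proof}
Since $\K$ is well-powered, $\widetilde X$ takes values in small sets. It sends colimits to limits, because the inclusion $\K\to\Par(\K)$ preserves colimits. Any such presheaf on a locally presentable category is representable, by the special adjoint functor theorem (see \cite{LPAC}). So $\widetilde X$ and $\Sigma=\widetilde 1$ are representable. By \eqref{square}, so is $X_\Delta$, and Theorem~\ref{lcc} applies.
\end{proof}

\begin{Ex}
Take pointed sets, with $\M$ the injections. Here $\widetilde X$ is represented by $X$ with one new element adjoined, so this $\M$-category is cocomplete. The presheaf $\Set_*(A\times-,X)$ is the coproduct, over the pointed maps $f\colon A\to X$, of the presheaves represented by the set $X^A$ with base point $f$. Hence $\P(\Set_*)$ is locally cartesian closed.
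\end{Ex}

\subsection{The free cocompletion of \texorpdfstring{$\Cat$}{Cat}}
We next show that the condition on partial maps cannot be dropped. We use a standard example of a functor which is not exponentiable in $\Cat$ \cite{Conduche}, and show that it is not exponentiable even in a weak sense.

\begin{Thm}\label{cat}
The category $\P(\Cat)$ is cartesian closed, but not locally cartesian closed.
\end{Thm}
\begin{proof}
The first claim follows from Lemma~\ref{cc}, since $\Cat$ is cartesian closed. For the second, let $A$ be the poset $\{0<1<2\}$, and let $m\colon B\to A$ be the inclusion of $\{0<2\}$. Let $X$ be the category with objects $0$ and $2$, and with two non-identity arrows $t,f\colon0\to2$. By Theorem~\ref{lcc}, it is enough to show that $X_m$ is not petty.

For a small set $S$, let $Y_S$ be obtained from $X$ by adding an object $1$, together with arrows $u_s\colon0\to1$ and $v_s\colon1\to2$ for $s\in S$, where
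$$ v_s\circ u_{s'}=\begin{cases} t & \text{if $s=s'$;}\\ f & \text{otherwise.}\end{cases} $$
There are no composable triples of non-identity arrows, so this is a category. Let $a\colon Y_S\to A$ be the functor which is the identity on objects. Then $a^{-1}B=X$, and so $(a,1_X)\in X_m(Y_S)$.

Suppose that $(a,1_X)=(b,g)\cdot h$ for some $(b,g)\in X_m(Z)$ and $h\colon Y_S\to Z$. Then $g(ht)=t$ and $g(hf)=f$, so that $ht\neq hf$. For $s\neq s'$, we have
$$ hv_s\circ hu_s=ht\neq hf=hv_s\circ hu_{s'}, $$
and therefore $hu_s\neq hu_{s'}$. Thus $Z$ has at least $|S|$ arrows. Since $S$ is arbitrary, no small family of elements generates $X_m$.
\end{proof}

\begin{Rk}
It is stated in \cite[Section~1]{AR} that, for complete $\K$, cartesian closure of $\P(\K)$ implies local cartesian closure, and $\Cat$ is listed there as an example. Theorem~\ref{cat} shows that this is incorrect, and Theorem~\ref{lcc} supplies the missing hypothesis. Note also that $\P(\Cat)$ is closed under limits and colimits in $\PSh(\Cat)$. It is therefore a complete and cocomplete pretopos which is cartesian closed without being locally so.
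\end{Rk}

\section{Weak exponentials}\label{sec5}
Both Lemma~\ref{cc} and Theorem~\ref{lcc} require certain presheaves to be small, whereas in examples it is much easier to check that they are petty. Let us say that a category with finite products has \emph{weak exponentials} if every presheaf $\K(A\times-,X)$ is petty. Ad\'amek and Rosick\'y ask whether these presheaves must then be small \cite[Remark~3.13]{AR}. In this section, we see that they must when $\K$ is complete, regular and well-powered, but not in general.

\subsection{Regular categories}
The following argument is close to one used by Rosick\'y \cite{Ros} for exact completions.

\begin{Lemma}\label{regular}
Let $\K$ be complete, regular and well-powered. A petty presheaf on $\K$ which sends covers to injections is small. In particular, the presheaves $\K(A\times-,X)$ and $X_m$ are small whenever they are petty.
\end{Lemma}
\begin{proof}
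Let $P$ be such a presheaf, generated by elements $x_i\in PY_i$. The kernel pair of the surjection $\sum_i\yon Y_i\to P$ is the coproduct of the sieves
$$ S_{ij}=\{c\colon Y\to Y_i\times Y_j\mid x_i\cdot\pi_1c=x_j\cdot\pi_2c\}. $$
Since $P$ sends covers to injections, the image of any member of $S_{ij}$ is again in $S_{ij}$. So $S_{ij}$ is generated by a small set of monics, and is petty. Covering the kernel pair by a small coproduct of representables now exhibits $P$ as a coequaliser of two maps between such coproducts. Hence $P$ is small. For the last claim, both presheaves send covers to injections because covers are epic and stable under pullback.
\end{proof}

\begin{Exs}
\begin{enumerate}[label=(\arabic*)]
\item The category $\P(\cat{Grp})$ is locally cartesian closed. Indeed, a homomorphism $g\colon A\times Y\to X$ factors through $A\times Z$, where $Z$ is the image of $Y$ under $g(1,-)$. So there are weak exponentials. Given $(a,g)\in X_m(Y)$, the subgroup $\ker a\cap\ker g$ has index at most $|A|\cdot|X|$ in $Y$. Both $a$ and $g$ descend to the quotient of $Y$ by the normal core of this subgroup, and the size of that quotient is bounded in terms of $A$ and $X$. So $X_m$ is petty, and Lemma~\ref{regular} and Theorem~\ref{lcc} apply. The same proof works for modules over a ring, which confirms the statement about $\P(\cat{Ab})$ in \cite{AR}.
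\item For monoids, the first half of this argument still applies, so $\P(\cat{Mon})$ is cartesian closed. It is not locally cartesian closed. To see this, turn each of the categories $A$, $B$, $X$ and $Y_S$ in the proof of Theorem~\ref{cat} into a monoid, whose elements are its non-identity arrows, a unit and a zero, with undefined composites set equal to zero. The proof then goes through unchanged.
\end{enumerate}
\end{Exs}

\subsection{A counterexample}
By a \emph{graph}, we mean a set $V$ with a binary relation $\sim$, and by a \emph{loop}, a vertex $v$ with $v\sim v$.

\begin{Defn}
The category $\cat{L}$ has the following data:
\begin{description}
\item[Objects] Triples $Y=(V_Y,R_Y,\iota)$, where $V_Y$ is a graph, $R_Y$ is a set with a base point $*$, and $\iota$ is an injection from the set of loops of $V_Y$ into $R_Y$;
\item[Morphisms] Pairs $h=(h_V,h_R)$, where $h_V$ preserves $\sim$, the function $h_R$ preserves the base point, and $h_R(\iota y)=\iota(h_Vy)$ for every loop $y$.
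\end{description}
\end{Defn}

This is the category of models of a finite limit theory, so it is locally finitely presentable. Its limits are computed componentwise. The injectivity of $\iota$ and the base point are there so that any function defined on the loops of one object, with values in the pointed set of another, extends along $\iota$.

\begin{Lemma}\label{petty}
The category $\cat{L}$ has weak exponentials.
\end{Lemma}
\begin{proof}
Fix objects $A$ and $X$. Let $\Phi$ be the set of all functions $V_A\to V_X$, and put $\phi\sim\phi'$ if $a\sim a'$ implies $\phi a\sim\phi'a'$. Let $\Psi$ be the set of all functions $R_A\to R_X$. Call $(\phi,\rho)\in\Phi\times\Psi$ \emph{admissible} if either $\phi$ is not a loop, or $\rho(\iota a)=\iota(\phi a)$ for every loop $a$ of $V_A$. Every $\phi$ belongs to some admissible pair, because $\iota$ is injective and $R_X$ is non-empty.

Let $V$ be the graph of admissible pairs, in which $(\phi,\rho)\sim(\phi',\rho')$ if $\phi\sim\phi'$. Let $R=(\Phi+\{\bot\})\times\Psi$, and let $\iota$ be the inclusion of the loops of $V$ into $R$. For each $p=(\phi,\rho)\in R$ with $\rho(*)=*$, let $W_p$ be the object $(V,R,\iota)$ with base point $p$. Define $e_p\colon A\times W_p\to X$ by
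$$ (e_p)_V\big(a,(\phi,\rho)\big)=\phi(a),\qquad (e_p)_R\big(r,(\phi,\rho)\big)=\rho(r). $$
This preserves $\sim$ by the definition of $\Phi$, preserves the base point by the choice of $p$, and commutes with $\iota$ by admissibility. We claim that the $e_p$ generate $\cat{L}(A\times-,X)$.

So let $g\colon A\times Y\to X$ be given. For $y\in V_Y$, put $\phi_y=g_V(-,y)$, and note that $y\sim y'$ implies $\phi_y\sim\phi_{y'}$. If $y$ is a loop, put $\rho_y=g_R(-,\iota y)$. Then $(\phi_y,\rho_y)$ is admissible, since $g$ commutes with $\iota$. If $y$ is not a loop, choose any $\rho_y$ making $(\phi_y,\rho_y)$ admissible. Now define $h_V(y)=(\phi_y,\rho_y)$, and
$$ h_R(r)=\begin{cases}\big(\phi_y,\,g_R(-,r)\big) & \text{if $r=\iota y$ for a loop $y$;}\\ \big(\bot,\,g_R(-,r)\big) & \text{otherwise.}\end{cases} $$
This is well defined because $\iota$ is injective. The element $p=h_R(*)$ is a permissible base point, since $g_R(*,*)=*$. By construction, $h$ is a morphism $Y\to W_p$, and $g=e_p\circ(A\times h)$.
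\end{proof}

\begin{Thm}[Weak exponentials do not suffice]\label{weak}
The locally finitely presentable category $\cat{L}$ has weak exponentials, but not all the presheaves $\cat{L}(A\times-,X)$ are small. Hence $\P(\cat{L})$ is not cartesian closed.
\end{Thm}
\begin{proof}
In view of Lemmas~\ref{petty} and~\ref{cc}, we need only find one such presheaf which is not small. Let $A$ and $X$ have no vertices, with $R_A=\{*\}$ and $R_X=\{*,c\}$. Then $P=\cat{L}(A\times-,X)$ sends $Y$ to the set of pointed maps $R_Y\to\{*,c\}$.

Let $C$ have a single vertex, which is a loop, and let $R_C=\{*,c\}$, with $\iota$ sending the loop to $c$. The identity of $\{*,c\}$ and the constant map at $*$ are two elements of $PC$. The equaliser of the corresponding maps $\yon C\rightrightarrows P$ is the sieve $S$ of those $k\colon Y\to C$ for which $k_R$ is constant at $*$. If $P$ were small, then $S$ would be small by Proposition~\ref{basic}, and so petty.

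If $k\colon Y\to C$ is in $S$, then $Y$ has no loops, since a loop $y$ would give $k_R(\iota y)=c$. On the other hand, for a small cardinal $\kappa$, let $Y_\kappa$ have vertex set $\kappa$, with $\sim$ the relation of inequality, and with $R_{Y_\kappa}=\{*\}$. The unique map $Y_\kappa\to C$ lies in $S$. Any morphism from $Y_\kappa$ to an object without loops is injective on vertices. As $\kappa$ is arbitrary, no small family generates $S$. Therefore $P$ is not small.
\end{proof}

\section{Free coproduct completions}\label{sec6}
We now turn from $\P(\K)$ to its full subcategory $\Fam(\K)$ on the small coproducts of representables. For complete $\K$, it is shown in \cite[Theorem~2.14]{AR} that $\Fam(\K)$ is locally cartesian closed if and only if each of the presheaves $(\K/A)(f\times-,x)$ is a small coproduct of representables. The case $\K=\cat{Ab}$ is left there as an open problem. We first restate the criterion in terms of colimits. The link between such presheaves and connected colimits goes back to Diers \cite{Diers}.

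\begin{Prop}\label{fam}
Let $\K$ have finite limits. If $\Fam(\K)$ is locally cartesian closed, then all connected colimits which exist in $\K$ are stable under pullback. The converse holds when $\K$ is locally presentable.
\end{Prop}
\begin{proof}
The embedding $\K\to\Fam(\K)$ is fully faithful and preserves pullbacks. It also preserves connected colimits, because $\Fam(\K)(\yon-,\sum_j\yon Z_j)=\sum_j\K(-,Z_j)$, and coproducts commute with connected limits in $\Set$. Colimits in a locally cartesian closed category are stable under pullback, and fully faithful functors reflect colimits. This proves the first claim.

Conversely, let $\K$ be locally presentable, with connected colimits stable under pullback. Then $P=(\K/A)(f\times-,x)$ sends connected colimits in $\K/A$ to limits. Let $0$ be the initial object of $\K/A$. We have $P=\sum_{e\in P0}P_e$, where $P_e$ consists of the elements which restrict to $e$. The colimit of any diagram is also the colimit of the connected diagram obtained by adjoining $0$ as an initial vertex. It follows that each $P_e$ sends all small colimits to limits, and so is representable. The criterion quoted above now applies.
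\end{proof}

To finish, we use the square by which Garner and Lin show that $\cat{Ab}$, with all its monics, is not a cocomplete $\M$-category \cite[Example~13]{GL}.

\begin{Cor}
Let $\K$ be an additive category with finite limits and a non-zero object. Then $\Fam(\K)$ is not locally cartesian closed. In particular, $\Fam(\cat{Ab})$ is not locally cartesian closed.
\end{Cor}
\begin{proof}
Let $Z$ be non-zero. The biproduct $Z\oplus Z$ is the pushout of $Z\leftarrow0\to Z$, which is a connected colimit. Pulling this pushout back along the diagonal $Z\to Z\oplus Z$ gives a cocone with vertex $Z$ under the diagram $0\leftarrow0\to0$. This is not a pushout, and so the result follows from Proposition~\ref{fam}.
\end{proof}

\end{document}
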